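\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Inhomogeneous CR Manifolds with Rational Bergman Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of the logarithmic term of the Bergman kernel forces neither local homogeneity nor obstruction flatness of a compact strongly pseudoconvex CR manifold. There are infinitely many counterexamples in every odd dimension at least five, and their Bergman kernels are rational. They come from a parabolic induction formula for adjoint Bergman kernels. The formula applies to every ample line bundle on a generalized Bott manifold, and to the smooth horospherical varieties of Picard number one. Sphere bundles over the projective line are treated in detail.
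\end{abstract}

\subjclass[2020]{32A25; 32V05; 32T15; 32W20; 53C55}

\maketitle

\section{Introduction}

Let $\Omega=\{\rho>0\}$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a complex manifold of dimension $n$. Near the boundary, its Bergman kernel has the form
\begin{equation}\label{eq:fefferman}
\cK_\Omega=\varphi\,\rho^{-n-1}+\psi\log\rho
\end{equation}
with $\varphi$ and $\psi$ smooth \cite{BS,Fe74}. The boundary is called \emph{Bergman logarithmically flat} if $\psi$ vanishes there to infinite order. Ramadanov \cite{Ra} proposed that this property should characterize the ball. For $n=2$ it is indeed equivalent to the boundary being locally spherical \cite{Bo,Gr87a}. The proof relates $\psi$ to the \emph{obstruction function}, which governs the logarithmic term in the K\"ahler--Einstein potential of $\Omega$.

The situation is different for $n\geq3$. Engli\v s and Zhang \cite{EZ} showed that the circle bundles of negative homogeneous line bundles over compact Hermitian symmetric spaces are logarithmically flat, although most of them are not spherical. This was extended to homogeneous Hodge manifolds in \cite{LMZ}; see \cite{ALZ} for the Szeg\H o kernel. Ebenfelt, Xiao and Xu \cite{EXX1} studied domains with algebraic Bergman kernel and characterized the ball among them in dimension two. They also proved that the obstruction function of a circle bundle vanishes when the base has constant Ricci eigenvalues \cite{EXX2}, and they compared the two flatness conditions in \cite{EXX3}.

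As far as we know, all compact logarithmically flat examples found so far are locally homogeneous and obstruction flat. This leaves two possible higher-dimensional substitutes for the theorem in dimension two. Let $S$ be a compact strongly pseudoconvex boundary which is Bergman logarithmically flat.
\begin{enumerate}
\item[(a)] Is $S$ locally homogeneous, at least if the Bergman kernel is rational?
\item[(b)] Is $S$ obstruction flat?
\end{enumerate}

We answer both questions in the negative for every $n\geq3$ (see Corollary~\ref{cor:main}). The simplest counterexample is the intersection of the unit sphere in $\C^5$ with the cone over a cubic scroll, namely the closure of
\[
\bigl\{\bigl(w_1,\ w_1z,\ w_2,\ \sqrt2\,w_2z,\ w_2z^2\bigr)\mid (z,w_1,w_2)\in\C^3\bigr\}.
\]
With $x_j=|w_j|^2(1+|z|^2)^j$, the part of the cone inside the sphere has Bergman kernel
\[
\frac{2}{\pi^3}\,\frac{(1+|z|^2)(2+x_1+4x_2)}{(1-x_1-x_2)^4}.
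\]

The examples rest on a formula for homogeneous fiber bundles over a flag manifold $G/P$. It says that the adjoint Bergman kernel of the total space is obtained from that of the fiber by applying a central element of the enveloping algebra of the Levi quotient (see Proposition~\ref{prop:induction}). Since this element acts as a differential operator, it cannot create a logarithm. Producing Bergman kernels by differentiation is a familiar idea for Hartogs domains \cite{BFS,Li}. The closest earlier result known to us is due to Huo \cite{Huo}, who treats families of rescaled domains over a ball or a Euclidean space. Here the base is compact, which allows the whole boundary to be compact and strongly pseudoconvex.

By iterating the formula, we find a disc bundle with rational Bergman kernel in the dual of every ample line bundle on a large class of manifolds, which includes all generalized Bott manifolds (see Theorem~\ref{thm:tower}). We also obtain examples over non-homogeneous Fano manifolds of Picard number one (see Theorem~\ref{thm:picardone}). Many of these bases carry no K\"ahler metric of constant scalar curvature. For sphere bundles over $\C P^1$, the obstruction function continues to a rational function of the point and of the degrees of the bundle. We show that it is non-zero by evaluating it outside the range in which it was originally defined (see Theorems~\ref{thm:obstruction} and~\ref{thm:five}).

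The Stein fillings of our counterexamples are singular cones. For domains in $\C^n$ with $n\geq3$, we therefore decide neither Ramadanov's conjecture nor whether an algebraic Bergman kernel characterizes the ball.

Section~\ref{sec:disc} recalls the two flatness conditions and expresses the Bergman kernel of a disc bundle in terms of its base. Section~\ref{sec:induction} contains the induction formula and the examples. Local homogeneity and the Szeg\H o kernel are discussed in Section~\ref{sec:CR}, and the obstruction function in Section~\ref{sec:obstruction}.

\section{Disc bundles and their Bergman kernels}\label{sec:disc}

This section fixes the notation and reduces logarithmic flatness to a statement about the base of a disc bundle.

\subsection{Two flatness conditions}

The holomorphic $n$-forms on $\Omega$ carry the inner product $i^{n^2}\int_\Omega\sigma\wedge\overline{\sigma'}$. The Bergman kernel, restricted to the diagonal, is the $(n,n)$-form
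\[
\cK_\Omega=i^{n^2}\sum_j\sigma_j\wedge\overline{\sigma_j},
\]
where $\{\sigma_j\}$ is an orthonormal basis of the square integrable forms. If $\Omega$ lies in an algebraic variety $M$, we call $\cK_\Omega$ \emph{rational} if it is the restriction to the diagonal of a rational form on $M\times\overline M$.

Put $N=n+1$. Let $u$ be a local defining function of $S=\partial\Omega$, and let $\Phi=-N\log u$. In holomorphic coordinates, set
\begin{equation}\label{eq:error}
\cE(\Phi)=\log\det(\Phi_{i\bar j})-\Phi-n\log N.
\end{equation}
This is the logarithm of Fefferman's Monge--Amp\`ere operator $J(u)$, and it is smooth up to $S$. By \cite{Fe76}, for every smooth function $\gamma$ and every $j\geq0$,
\begin{equation}\label{eq:step}
\cE(\Phi+\gamma\rho^j)=\cE(\Phi)+\frac{(j+1)(j-N)}{N}\,\gamma\rho^j+O(\rho^{j+1}).
\end{equation}
Successive corrections with $j=0,\dots,n$ therefore give $\cE(\Phi)=O(\rho^N)$, and this condition determines $\Phi$ modulo $O(\rho^N)$. By the case $j=N$ of \eqref{eq:step}, the function
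\[
\ob=\bigl(u^{-N}\cE(\Phi)\bigr)\big|_S
\]
does not depend on the remaining choice. It is the \emph{obstruction function}, and its zero set is a CR invariant \cite{Gr87b}. One calls $S$ \emph{obstruction flat} if $\ob\equiv0$.

\subsection{Adjoint Bergman forms}

Let $X$ be a connected projective manifold of dimension $d=n-1$, and let $L$ be a hermitian holomorphic line bundle on $X$. We write $D\subset L^*$ for the unit disc bundle and $S$ for its boundary. If $L$ has positive curvature, then $S$ is strongly pseudoconvex.

For an integer $t\geq1$, the space $H^0(X,K_X\otimes L^t)$ has the inner product $i^{d^2}\int_X\langle s\wedge s'\rangle$, which involves no volume form on $X$. Given an orthonormal basis $\{s_j\}$, define the \emph{adjoint Bergman form}
\[
B_t=i^{d^2}\sum_j\langle s_j\wedge s_j\rangle .
\]

\begin{Definition}
The metric on $L$ is of \emph{polynomial type} if there are smooth $(d,d)$-forms $b_0,\dots,b_d$ on $X$ such that $B_t=\sum_{j=0}^d t^jb_j$ for all $t\geq1$. It is of \emph{Fubini--Study type} if it is pulled back from a Fubini--Study metric on $\cO(1)$ by a projective embedding.
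\end{Definition}

\begin{Lemma}\label{lem:disc}
If the metric on $L$ is of polynomial type and of Fubini--Study type, then $\cK_D$ is rational and $S$ is Bergman logarithmically flat.
\end{Lemma}

\begin{proof}
A local frame $e$ of $L$ defines a fiber coordinate $w$ on $L^*$, and $\|v\|=|w|/\|e\|$ for $v\in L^*$. A section $s=s_0\otimes e^t$ of $K_X\otimes L^t$ gives the global holomorphic form
\begin{equation}\label{eq:sigma}
\sigma_s=w^{t-1}s_0\wedge dw
\end{equation}
on $L^*$. Expansion in powers of $w$ shows that these forms span a dense subspace of the Bergman space of $D$, and that different values of $t$ give orthogonal subspaces. Integration along the fibers yields $\|\sigma_s\|^2=(2\pi/t)\|s\|^2$. Hence
\begin{equation}\label{eq:series}
\cK_D=\sum_{t\geq1}t\,\|v\|^{2t}B_t\wedge\frac{i\,dw\wedge d\bar w}{2\pi|w|^2}.
\end{equation}
Put $\rho=1-\|v\|^2$. For $j\leq d$, the sum $\sum_t t^{j+1}\|v\|^{2t}$ is a polynomial in $\|v\|^2$ divided by $\rho^{n+1}$. Thus $\rho^{n+1}\cK_D$ is smooth up to $S$. By \eqref{eq:fefferman}, so is $\rho^{n+1}\psi\log\rho$, which forces $\psi$ to vanish to infinite order on $S$.

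Since the metric is of Fubini--Study type, $\|v\|^2$ and all the $B_t$ are rational. The $b_j$ are linear combinations of $B_1,\dots,B_{d+1}$ with constant coefficients. Therefore \eqref{eq:series} is rational.
\end{proof}

\section{Parabolic induction and rational Bergman kernels}\label{sec:induction}

\subsection{The induction formula}\label{ss:formula}

Let $G$ be a connected complex reductive group with simply connected derived group. Let $P\subset G$ be a parabolic subgroup, and let $H$ be the quotient of $P$ by its unipotent radical. Fix a maximal compact subgroup $G_c\subset G$. Then $H_c=G_c\cap P$ is identified with a maximal compact subgroup of $H$. We denote by $\vol$ the $G_c$-invariant volume form of mass one on $G/P=G_c/H_c$.

Choose a maximal torus and positive roots such that $P$ contains the negative Borel subgroup. Let $\Delta_P$ be the set of positive roots that are not roots of $H$. Write $\delta_G=\delta_H+\delta_P$ for the half-sum of the positive roots, where $\delta_P$ is the half-sum of $\Delta_P$. Let $E_\mu$ be the irreducible $H$-module of highest weight $\mu$, and put $\mathbf E_\mu=G\times_PE_\mu$. The polynomial
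\[
\nu\longmapsto\prod_{\alpha\in\Delta_P}\frac{\langle\nu-\delta_P,\alpha^\vee\rangle}{\langle\delta_G,\alpha^\vee\rangle}
\]
is invariant under the Weyl group of $H$. By the Harish-Chandra isomorphism, there is a central element $Q$ of order $\dim G/P$ in the enveloping algebra of $\operatorname{Lie}H$ which acts on every $E_\mu$ by the scalar
\begin{equation}\label{eq:Q}
Q(\mu)=\prod_{\alpha\in\Delta_P}\frac{\langle\mu+\delta_H-\delta_P,\alpha^\vee\rangle}{\langle\delta_G,\alpha^\vee\rangle}
=\frac{\chi(G/P,K_{G/P}\otimes\mathbf E_\mu)}{\dim E_\mu}.
\end{equation}
The second equality follows from Bott's theorem \cite{Bott} and Weyl's dimension formula, since $K_{G/P}$ has weight $-2\delta_P$.

Now let $H$ act algebraically on a projective manifold $Y$. Let $L_Y$ be an ample $H$-linearized line bundle on $Y$ with an $H_c$-invariant metric. Put
\[
X=G\times_PY=G_c\times_{H_c}Y,\qquad L=G\times_PL_Y=G_c\times_{H_c}L_Y,
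\]
and give $L$ the induced $G_c$-invariant metric. We identify $Y$ with the fiber of $\pi\colon X\to G/P$ over the base point $o$.

\begin{Proposition}\label{prop:induction}
Assume that $L$ is nef and big. Let $\{s_j\}$ be an orthonormal basis of $H^0(Y,K_Y\otimes L_Y^t)$. Then, along $Y$, the adjoint Bergman form of $X$ is
\begin{equation}\label{eq:induction}
B_t^X=\pi^*\vol\wedge\; i^{(\dim Y)^2}\sum_j\langle Qs_j\wedge s_j\rangle .
\end{equation}
If the metric on $L_Y$ is of polynomial type, then so is the metric on $L$.
\end{Proposition}

\begin{proof}
Write $H^0(Y,K_Y\otimes L_Y^t)$ as an orthogonal sum of irreducible modules $E_\mu$, with repetitions allowed. By Fubini's theorem,
\[
H^0(X,K_X\otimes L^t)=\bigoplus H^0(G/P,K_{G/P}\otimes\mathbf E_\mu)
\]
is an orthogonal decomposition, where each $\mathbf E_\mu$ carries the invariant metric induced from $E_\mu$.

Let $\{\tau_k\}$ be an orthonormal basis of one summand. Then $\sum_k\tau_k(o)\otimes\tau_k(o)^*$ is the product of $\vol$ with an endomorphism of $E_\mu$ that commutes with $H_c$. By Schur's lemma this endomorphism is a scalar. Taking the trace and integrating over $G/P$, we see that the scalar is
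\[
h^0(G/P,K_{G/P}\otimes\mathbf E_\mu)/\dim E_\mu.
\]

The higher direct images of $K_X\otimes L^t$ vanish by Kodaira's theorem on the fibers, and its higher cohomology vanishes by the Kawamata--Viehweg theorem. Hence $K_{G/P}\otimes\mathbf E_\mu$ has no higher cohomology, and the scalar equals $Q(\mu)$ by \eqref{eq:Q}. Summing over all summands gives \eqref{eq:induction}.

For the last statement, regard the $s_j$ as holomorphic top forms $\sigma_j$ on $L_Y^*$, as in \eqref{eq:sigma}. Up to sign, $\operatorname{Lie}H$ acts on these forms by Lie derivatives along holomorphic vector fields of type $(1,0)$. Such derivatives annihilate antiholomorphic forms, so that
\[
\sum_j(Q\sigma_j)\wedge\overline{\sigma_j}=Q\Bigl(\sum_j\sigma_j\wedge\overline{\sigma_j}\Bigr).
\]
By assumption, away from the zero section the form in parentheses is $\|v\|^{2t}$ times a polynomial in $t$ of degree at most $\dim Y$ with smooth coefficients. The differential operator $Q$ is independent of $t$, and each derivative raises the degree of this polynomial by at most one. Thus \eqref{eq:induction} is a polynomial in $t$ of degree at most $\dim X$. By $G_c$-invariance, the same holds on all of $X$.
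\end{proof}

\begin{Lemma}\label{lem:FS}
Assume that $L_Y$ is very ample and that its metric is the Fubini--Study metric of an $H_c$-invariant inner product on $H^0(Y,L_Y)$. If $L$ is ample, then $L$ is very ample, and its metric is the Fubini--Study metric of a $G_c$-invariant inner product on $H^0(X,L)$.
\end{Lemma}

\begin{proof}
Let $\lambda$ be a character of $P$ with $\langle\lambda,\alpha^\vee\rangle=1$ for all simple roots $\alpha\in\Delta_P$. The associated line bundle $A$ on $G/P$ is very ample. Let $E_\mu$ be a summand of $H^0(Y,L_Y)$. Taking powers of a highest weight vector shows that $E_{m\mu}$ is a summand of $H^0(Y,L_Y^m)$.

Since $L$ is ample, $\pi_*(L^m)\otimes A^{-1}$ is globally generated for large $m$. Its summand $\mathbf E_{m\mu-\lambda}$ then has a non-zero section, so $m\mu-\lambda$ is dominant. As $\mu$ is integral, $\mu-\lambda$ is dominant too. It follows that $\pi_*L\otimes A^{-1}$ is globally generated. Because $L_Y$ is very ample, $X$ embeds in a product $G/P\times\C P^k$ in such a way that $L$ is the restriction of $A\boxtimes\cO(1)$. Hence $L$ is very ample.

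Decompose $H^0(Y,L_Y)$ orthogonally into irreducible modules $E_\mu$. By Schur's lemma, an invariant inner product on $H^0(G/P,\mathbf E_\mu)$ can be scaled so that the quotient metric on $\mathbf E_\mu$ is the given one. The orthogonal sum of these inner products has the required property.
\end{proof}

\subsection{Flag towers}

\begin{Definition}
Let $G_1,\dots,G_m$ be groups as in Section~\ref{ss:formula}, with parabolic subgroups $P_j\subset G_j$. Suppose we are given algebraic homomorphisms $P_j\to G_{j+1}$, $j<m$, that are trivial on the unipotent radicals. The projective manifold
\[
X=G_1\times_{P_1}\bigl(G_2\times_{P_2}(\cdots\times_{P_{m-1}}G_m/P_m)\bigr)
\]
is called a \emph{flag tower}.
\end{Definition}

\begin{Example}
The projective and flag bundles of a completely reducible homogeneous vector bundle over a flag manifold are flag towers. So are the generalized Bott manifolds, which are obtained from a point by repeatedly projectivizing a direct sum of line bundles. For these one takes $G_j=\mathrm{GL}(r_j,\C)\times T_{j+1}\times\dots\times T_m$, where $r_j$ is the rank at the $j$-th step and $T_k$ is the diagonal torus of $\mathrm{GL}(r_k,\C)$.
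\end{Example}

\begin{Theorem}\label{thm:tower}
Every ample line bundle $L$ on a flag tower $X$ carries a metric which is both of Fubini--Study type and of polynomial type. In particular, its disc bundle has rational Bergman kernel, and its circle bundle is Bergman logarithmically flat.
\end{Theorem}

\begin{proof}
We show by induction on $m$ that, for any maximal compact subgroup $G_{1,c}\subset G_1$, there is such a metric coming from a $G_{1,c}$-invariant inner product on $H^0(X,L)$. Here we use that every line bundle on $X$ is $G_1$-linearizable, because $\operatorname{Pic}G_1=0$ \cite{KKLV}. Two linearizations differ by a character, so invariance under a compact group does not depend on the choice.

The induction starts with a point, where $B_t=1$. In general, write $X=G_1\times_{P_1}Y$ and $L=G_1\times_{P_1}L_Y$. The unipotent radical of $P_1$ acts trivially on $Y$, and hence on $L_Y$, since it has no non-trivial characters. If $m>1$, choose $G_{2,c}$ containing the image of $G_{1,c}\cap P_1$. The induction hypothesis provides an invariant metric on $L_Y$, and Proposition~\ref{prop:induction} and Lemma~\ref{lem:FS} complete the step. The last assertion follows from Lemma~\ref{lem:disc}.
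\end{proof}

\subsection{Examples of Picard number one}

By a theorem of Pasquier \cite{Pa}, every non-homogeneous smooth projective horospherical variety of Picard number one has the form
\[
X_0=\overline{G\cdot[v_1+v_2]}\subset\mathbb P(V_1\oplus V_2).
\]
Here $V_1,V_2$ are distinct fundamental representations of a simple group $G$, and $v_1,v_2$ are eigenvectors of one Borel subgroup. These varieties have non-reductive automorphism groups. They include the odd symplectic Grassmannians of isotropic planes, such as the smooth hyperplane section of $\mathrm{Gr}(2,5)$.

\begin{Theorem}\label{thm:picardone}
The metric on $\cO_{X_0}(1)$ induced by a $G_c$-invariant inner product on $V_1\oplus V_2$ is of polynomial type. Its disc bundle therefore has rational Bergman kernel and logarithmically flat boundary.
\end{Theorem}

\begin{proof}
Let $P$ be the common stabilizer of the lines $\C v_1$ and $\C v_2$, and put $Y=\mathbb P(\C v_1\oplus\C v_2)$. The natural map $X=G\times_PY\to X_0$ is birational, because a vector whose two components are non-zero determines a point of $G/P$. The pullback $L$ of $\cO(1)$ is thus nef and big. Its metric is $G_c$-invariant and restricts to the Fubini--Study metric on $Y\cong\C P^1$, for which $B_t=(t-1)\vol$. By Proposition~\ref{prop:induction}, it is of polynomial type.

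Pullback of forms identifies $H^0(X_0,K_{X_0}(t))$ isometrically with $H^0(X,K_X\otimes L^t)$. Hence the adjoint Bergman forms of $X_0$ are polynomial in $t$, of degree at most $\dim X_0$, on a dense open set. By continuity this holds everywhere.
\end{proof}

\subsection{Sphere bundles over the projective line}\label{ss:sphere}

Let $r=n-1\geq2$, and let $a=(a_1,\dots,a_r)$ be a tuple of positive integers. Denote by $S_a$ the unit sphere bundle of $\bigoplus_i\cO(-a_i)\to\C P^1$ with its standard metric. It is the circle bundle of the tautological line bundle over the flag tower $X_a$ of lines in $\bigoplus_i\cO(-a_i)$. In the usual coordinates $(z,w_1,\dots,w_r)$, put
\begin{equation}\label{eq:notation}
x_i=|w_i|^2(1+|z|^2)^{a_i},\qquad \rho=1-\sum_ix_i,\qquad h=\sum_ia_ix_i,\qquad c=\sum_ia_i-2,
\end{equation}
and let $V=\sum_ia_ix_i\,\partial/\partial x_i$.

The Bergman kernel of the unit ball in $\C^r$ is
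\[
r!\,\frac{x_1\cdots x_r}{\rho^{n}}\,\bigwedge_i\frac{i\,dw_i\wedge d\bar w_i}{2\pi|w_i|^2}.
\]
On the form $w^\xi\bigwedge_i dw_i/w_i$, the element $Q$ acts by $h^0\bigl(\C P^1,\cO(a\cdot\xi-2)\bigr)=a\cdot\xi-1$. It therefore acts on the coefficient of the kernel as $V-1$. Since $V\rho=-h$, the Bergman kernel of the domain bounded by $S_a$ has the density
\[
\frac{r!}{\pi^n}\,(1+|z|^2)^{c}\,\frac{(c+1)\rho+nh}{\rho^{n+1}}
\]
with respect to Lebesgue measure. The case $a=(1,2)$ is the example of the introduction.

\section{CR geometry of the circle bundles}\label{sec:CR}

\subsection{Local homogeneity}

We call a CR manifold \emph{locally homogeneous at a point} if the germs of infinitesimal CR automorphisms span the tangent space there. Such germs need not commute with the circle action, so the following statement requires an argument.

\begin{Proposition}\label{prop:homogeneous}
Let $X$ be simply connected, and let $L$ have a real analytic metric of positive curvature. If the circle bundle $S$ is locally homogeneous at one point, then $X$ is homogeneous under its group of holomorphic isometries.
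\end{Proposition}

\begin{proof}
The universal cover of $S$ is the circle bundle of the primitive root of $L$, so we may assume that $S$ is simply connected. The CR structure is real analytic and of finite type \cite{CM}. Hence germs of infinitesimal automorphisms extend to all of $S$ \cite{Am}, and $\operatorname{Aut}(S)$ has an open orbit.

By Schoen's theorem \cite{Sch}, either $\operatorname{Aut}(S)$ is compact or $S$ is the standard sphere. In the first case the open orbit is also closed. In the second case the given circle group lies in a conjugate of $\mathrm U(n)$. In both cases there is a compact connected group $\Gamma$ of CR automorphisms which is transitive and contains the circle group.

Let $T$ generate the circle action, so that all its orbits have minimal period $2\pi$. Choose a $\Gamma$-invariant contact form $\theta$ with $f=\theta(T)>0$. The average of $\operatorname{Ad}_\gamma T$ over $\Gamma$ is central, and $\theta$ takes a positive constant value on it. A multiple $T_0$ of this average is therefore the Reeb field of $\theta$.

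We have $df=-\iota_Td\theta$ and $Tf=0$. Along the $T$-orbit through a critical point of $f$, it follows that $T=fT_0$ with $f$ constant. This orbit is thus a $T_0$-orbit of minimal period $2\pi f$. All $T_0$-orbits have the same period, because $T_0$ is central and $\Gamma$ is transitive. Hence $\max f=\min f$, and $T$ is a constant multiple of $T_0$. So $\Gamma$ commutes with the circle action and preserves the connection form $\theta/f$. It descends to a transitive group of holomorphic isometries of $X$.
\end{proof}

\begin{Corollary}\label{cor:inhomogeneous}
The circle bundles of Theorems~\ref{thm:tower} and~\ref{thm:picardone} are nowhere locally homogeneous whenever the base is not homogeneous. This applies to $S_a$ unless all the $a_i$ are equal.
\end{Corollary}

\begin{proof}
The bases are rational and hence simply connected. The section of $X_a$ defined by $\cO(-a_i)$ has normal bundle $\bigoplus_{j\neq i}\cO(a_i-a_j)$. If the degrees are not all equal, this has a negative summand for some $i$, so the tangent bundle of $X_a$ is not globally generated.
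\end{proof}

\begin{Remark}
The Hirzebruch surfaces $X_{(a_1,a_2)}$ with $a_1\neq a_2$, and the varieties in Theorem~\ref{thm:picardone}, have non-reductive automorphism groups. By the Matsushima--Lichnerowicz theorem, they admit no K\"ahler metric of constant scalar curvature in any class.
\end{Remark}

\subsection{The Szeg\H o kernel}

Consider the Szeg\H o kernel of $S$ for the contact form defined by the connection. Lu and Tian \cite{LT} proved that if it has no logarithmic term, then the asymptotic expansion of the Bergman function of $L^k$, taken with respect to the K\"ahler volume form, contains no negative powers of $k$. Our examples do not have this property.

\begin{Proposition}
If $a\neq b$, then the Szeg\H o kernel of $S_{(a,b)}$ has a logarithmic term.
\end{Proposition}

\begin{proof}
Put $\tau=x_1/(x_1+x_2)$. The K\"ahler volume form of $X_{(a,b)}$ is a constant multiple of $(a\tau+b(1-\tau))\,d\tau\wedge d\arg(w_1/w_2)\wedge\vol$. The space $H^0(L^k)$ is the orthogonal sum of the spaces $w_1^jw_2^{k-j}H^0(\cO(aj+b(k-j)))$. Only $j=k$ contributes along the curve $\tau=1$. There the Bergman function is a constant multiple of
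\[
\frac{ak+1}{\int_0^1\tau^k(a\tau+b(1-\tau))\,d\tau}=\frac{(ak+1)(k+1)(k+2)}{ak+a+b}.
\]
This rational function of $k$ is a polynomial only if $a=b$.
\end{proof}

\section{The obstruction function of the sphere bundles}\label{sec:obstruction}

\subsection{Continuation in the degrees}

We now allow $a_1,\dots,a_r$ to be non-zero real numbers with a common sign $\kappa=\pm1$. In \eqref{eq:notation} we replace $1+|z|^2$ by $1+\kappa|z|^2$, and we take $|z|<1$. Then $\rho=0$ is still a strongly pseudoconvex hypersurface. Consider potentials of the form
\[
\Phi=F(x_1,\dots,x_r)+c\log(1+\kappa|z|^2).
\]
Writing $F_i=\partial F/\partial x_i$, we have
\[
\partial\bar\partial\Phi=\sum_{i,j}x_i(\delta_{ij}F_i+x_jF_{ij})\,\partial\log x_i\wedge\bar\partial\log x_j+(VF+c)\frac{\kappa\,dz\wedge d\bar z}{(1+\kappa|z|^2)^2}.
\]
The expression \eqref{eq:error} thus depends only on $x$. We denote it by
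\begin{equation}\label{eq:reduced}
\cE(F)=\log\bigl(\kappa\,\cD(F)\,(VF+c)\bigr)-F-n\log N,\qquad \cD(F)=\det(\delta_{ij}F_i+x_jF_{ij}).
\end{equation}

\begin{Lemma}\label{lem:rational}
There is an element $e$ of the ring $\mathcal A=\R[a,x,h^{-1}]$ with the following property. For every $a$ as above, the equation $\cE(F)=e\rho^N+O(\rho^{N+1})$ has a solution $F$ with $F+N\log\rho$ smooth. In particular, $\ob$ is a positive multiple of $e|_{\rho=0}$.
\end{Lemma}

\begin{proof}
Take $F=-N\log\rho+\Psi$ with $\Psi=\log|h|+G$ and $G\in\rho\mathcal A$. The matrix $M=(\delta_{ij}\Psi_i+x_j\Psi_{ij})$ has entries in $\mathcal A$. The formula for the determinant of a rank one perturbation gives
\[
\rho^{n}\cD(F)=\rho\det(N+\rho M)+N\,x^T\operatorname{adj}(N+\rho M)\,(1,\dots,1)^T\in N^r+\rho\mathcal A.
\]
Moreover, $\rho h^{-1}(VF+c)\in N+\rho\mathcal A$. Hence
\begin{equation}\label{eq:EG}
\cE(F)=\log\bigl(N^{-n}\cdot\rho^n\cD(F)\cdot\rho h^{-1}(VF+c)\bigr)-G
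\end{equation}
is represented, modulo any power of $\rho$, by an element of $\rho\mathcal A$ that does not depend on $\kappa$.

Start with $G=0$ and perform the corrections \eqref{eq:step} for $j=1,\dots,n$. The admissible real points $(a,x)$ are Zariski dense in the hyperplane $\rho=0$. An element of $\mathcal A$ that is $O(\rho^j)$ at these points is therefore divisible by $\rho^j$. Thus all corrections, and the final coefficient $e$, can be taken in $\mathcal A$.
\end{proof}

\subsection{The second variation at the sphere}

For $a=(-1,\dots,-1)$, the hypersurface $\rho=0$ is an open part of the unit sphere in $\C^n$. We compute $e$ near this value of $a$.

\begin{Theorem}\label{thm:obstruction}
For every $n\geq3$ there is a non-zero polynomial $p_n(a_1,\dots,a_r)$ such that, whenever $p_n(a)\neq0$, the obstruction function of $S_a$ is non-zero on a dense open set.
\end{Theorem}

\begin{proof}
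By Lemma~\ref{lem:rational}, it suffices to prove that $e|_{\rho=0}$ is not identically zero. We can then clear the denominator and let $p_n$ be a non-zero coefficient of the resulting polynomial in $x_1,\dots,x_{r-1}$.

Choose $k\in\R^r\setminus\{0\}$ with $\sum k_i=0$, and let $a_i=-1-\varepsilon k_i$. Then $c=-N$. Set
\[
y=\sum k_ix_i,\qquad y_2=\sum k_i^2x_i,\qquad R=\sum x_i\frac{\partial}{\partial x_i},\qquad \eta=\frac{\varepsilon\rho}{N}.
\]
Let $\mathcal M$ be the $\R[\rho]$-module generated by $1,x_1,\dots,x_r$. For $\widetilde F=-N\log\rho+\varepsilon y$, we find
\begin{align*}
\cD(\widetilde F)&=\frac{N^r}{\rho^{n}}\prod_i(1+\eta k_i)\,\bigl(1-\eta y+\eta^2y_2+O(\eta^3)\bigr),\\
-(V\widetilde F+c)&=\frac N\rho\bigl(1+(\varepsilon+\eta)y+\varepsilon\eta y_2\bigr).
\end{align*}
The terms of order $\varepsilon$ in \eqref{eq:reduced} cancel. So $\cE(\widetilde F)=\varepsilon^2s+O(\varepsilon^3)$, where $s$ is a polynomial with
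\begin{equation}\label{eq:source}
s\equiv-\frac12\Bigl(1+\frac{2\rho}{N}+\frac{2\rho^2}{N^2}\Bigr)y^2\pmod{\mathcal M}.
\end{equation}

The linearization of $\cE$ at $\varepsilon=0$ and $F=-N\log\rho$ is
\[
\cL\phi=\frac\rho N\Bigl(\sum_i(x_i\phi_{ii}+\phi_i)-R^2\phi+R\phi\Bigr)-\phi .
\]
This operator preserves $\mathcal M$. For a polynomial $g(\rho)$, it satisfies
\[
N\cL(y^2g)\equiv\bigl(\rho^2(1-\rho)g''-\rho(r+4\rho)g'-(2\rho+N)g\bigr)y^2\pmod{\mathcal M}.
\]
Since $r=N-2$, this gives
\begin{equation}\label{eq:recursion}
N\cL(y^2\rho^j)\equiv(j+1)\bigl((j-N)\rho^j-(j+2)\rho^{j+1}\bigr)y^2\pmod{\mathcal M}.
\end{equation}
The case $j=0$, together with \eqref{eq:source}, shows that $s-\frac12\cL(y^2)\equiv-N^{-2}\rho^2y^2$. For $2\leq j<N$, equation \eqref{eq:recursion} allows us to replace $\rho^jy^2$ by $-\frac{j+2}{N-j}\rho^{j+1}y^2$, modulo $\mathcal M$ and the image of $\cL$. The product of these factors is $(-1)^N\binom{N+1}{3}$.

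The terms in $\mathcal M$ of order less than $N$ in $\rho$ can be removed by corrections in $\mathcal M$, using the linearization of \eqref{eq:step}. We obtain a polynomial $\phi$ such that
\[
s+\cL\phi=\gamma\rho^N+O(\rho^{N+1}),\qquad \gamma\equiv\frac{(-1)^{N+1}}{N^2}\binom{N+1}{3}\,y^2\pmod{\mathcal M}.
\]
Consequently,
\[
\cE(\widetilde F+\varepsilon^2\phi)=\varepsilon^2\gamma\rho^N+O(\rho^{N+1})+O(\varepsilon^3),
\]
where the last term is $\varepsilon^3$ times a function that is smooth in $(\varepsilon,x)$ up to $\rho=0$. The remaining corrections \eqref{eq:step} are therefore $O(\varepsilon^3)$. As the obstruction does not depend on the approximate solution, we conclude that
\[
e(a,x)=\varepsilon^2\gamma+O(\varepsilon^3)\qquad\text{on }\rho=0.
\]
On this hyperplane, the elements of $\mathcal M$ are affine functions, while $y$ is not constant. Thus $\gamma$ does not vanish identically there, and neither does $e$.
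\end{proof}

\begin{Corollary}\label{cor:main}
For every $n\geq3$, there are infinitely many pairwise inequivalent compact strongly pseudoconvex CR manifolds of dimension $2n-1$ with the following properties.
\begin{enumerate}
\item[(i)] They bound domains with rational Bergman kernel, and they are Bergman logarithmically flat.
\item[(ii)] They are nowhere locally homogeneous.
\item[(iii)] Their obstruction function is non-zero on a dense open set.
\end{enumerate}
\end{Corollary}

\begin{proof}
There are infinitely many non-constant tuples $a$ of positive integers with $p_n(a)\neq0$. For these, $S_a$ satisfies (i)--(iii) by Section~\ref{ss:sphere}, Corollary~\ref{cor:inhomogeneous} and Theorem~\ref{thm:obstruction}.

The CR manifold $S_a$ determines its normal Stein filling, which is a neighborhood of the vertex in the cone over a rational normal scroll. The vertex has embedding dimension $\sum_i(a_i+1)$, and this number is unbounded.
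\end{proof}

\subsection{CR manifolds of dimension five}

For $n=3$, we can remove the genericity assumption. The idea is to continue $e$ in $x$, rather than in $a$, and to compute its pole at $h=0$.

\begin{Theorem}\label{thm:five}
For all positive integers $a\neq b$, the obstruction function of $S_{(a,b)}$ is non-zero outside finitely many level sets of $h$.
\end{Theorem}

\begin{proof}
We use $(\rho,h)$ as affine coordinates on the $x$-plane. Then
\[
\frac{\partial}{\partial x_1}=-\partial_\rho+a\partial_h,\qquad
\frac{\partial}{\partial x_2}=-\partial_\rho+b\partial_h,\qquad
V=-h\partial_\rho+\bigl((a+b)h-ab(1-\rho)\bigr)\partial_h,
\]
and
\begin{equation}\label{eq:D2}
\cD(F)=F_1F_2+x_1F_2F_{11}+x_2F_1F_{22}+(b-a)^2x_1x_2\bigl(F_{\rho\rho}F_{hh}-F_{\rho h}^2\bigr).
\end{equation}

Give the monomial $\rho^jh^l$ the weight $2j+l$. Consider the subring of $\R[h,h^{-1}][[\rho]]$ formed by the series all of whose monomials have non-negative weight. Discarding the monomials of positive weight is a ring homomorphism from this subring onto $\R[[\zeta]]$, where $\zeta=-ab\rho/h^2$. We denote it by $\mapsto$. For instance, $x_1\mapsto b/(b-a)$ and $x_2\mapsto-a/(b-a)$.

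Let $F=-4\log\rho+\log h+G$, where $G$ lies in the subring, vanishes at $\rho=0$, and satisfies $G\mapsto g(\zeta)$. Put $p=\zeta g'$ and $q=\zeta p'$. Then
\begin{gather*}
\rho F_\rho\mapsto p-4,\qquad hF_h\mapsto1-2p,\qquad \rho^2F_{\rho\rho}\mapsto4-p+q,\\
\rho hF_{\rho h}\mapsto-2q,\qquad h^2F_{hh}\mapsto2p+4q-1 .
\end{gather*}
Using \eqref{eq:D2}, we obtain
\begin{align*}
\rho^3\cD(F)&\mapsto A:=(4-p)(4-p+q)+\zeta\bigl(-4+9p+15q-2p^2-2pq\bigr),\\
\rho h^{-1}(VF+c)&\mapsto B:=4-p+\zeta(1-2p).
\end{align*}
So $\cE(F)\mapsto\log(AB/64)-g$ by \eqref{eq:EG}. In particular, the three corrections in the proof of Lemma~\ref{lem:rational} stay in the subring. They produce the unique cubic polynomial $g$ without constant term for which $AB=64\exp(g)+O(\zeta^4)$.

This polynomial is $g=-\zeta^2/24-\zeta^3/6$. Indeed, for this $g$ we have, modulo $\zeta^5$,
\begin{align*}
A&=16-4\zeta-\tfrac{21}{4}\zeta^3-\bigl(27+\tfrac1{144}\bigr)\zeta^4,&
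B&=4+\zeta+\tfrac1{12}\zeta^2+\tfrac23\zeta^3+\zeta^4,\\
AB&=64-\tfrac83\zeta^2-\tfrac{32}{3}\zeta^3-\tfrac{1799}{18}\zeta^4,&
64\exp(g)&=64-\tfrac83\zeta^2-\tfrac{32}{3}\zeta^3+\tfrac1{18}\zeta^4 .
\end{align*}
Hence $\log(AB/64)-g=-\frac{25}{16}\zeta^4+O(\zeta^5)$. It follows that $e|_{\rho=0}$ is a Laurent polynomial in $h$ whose lowest term is $-\frac{25}{16}(ab)^4h^{-8}$. It therefore has only finitely many zeros.
\end{proof}

\end{document}
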